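# An Algorithm on a Non-staggered Mesh for Rayleigh-Bénard Convection in a Box with Time Steps of Order $1/\epsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second-order method on a single mesh of $N$ points and spacing $h$ is presented for three-dimensional convection in a box with rigid walls. Diffusion, pressure and the critical part of the buoyancy are advanced together implicitly, so the velocity is discretely divergence-free and there is no splitting error. A step needs only eight fast transforms and $O(N)$ further operations, and the share of the sidewalls vanishes as $h\to0$. With an amplitude cut-off in the explicit terms, the method is proved stable for every time step $\Delta t$. For flows with the usual scaling at reduced Rayleigh number $\epsilon$, the relative error over times of order $1/\epsilon$ is $O((\epsilon\Delta t)^2+h^2/\epsilon)$, uniformly in $\epsilon$ and in the aspect ratio. This answers a question of Chiam, Lai and Greenside.

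## I. Introduction

Slightly above the onset of convection, a wide fluid layer forms patterns that evolve on the time scale $1/\epsilon$, where $\epsilon=(R-R_c)/R_c$ is the reduced Rayleigh number [1]. The patterns are sensitive to the lateral walls. A simulation meant for comparison with experiment must therefore cover a large region for a long time, with no-slip conditions on every side.

Chiam, Lai and Greenside [2] gave an efficient algorithm for this problem. It uses one non-staggered mesh and five fast scalar elliptic solves per step. Its stability and second-order accuracy were examined empirically, and its velocity is only approximately divergence-free. Its time step is bounded by $C\epsilon^{-1/2}h$, far below the physical time scale. The authors asked whether steps commensurate with that scale are possible at the same efficiency.

Later work has put splitting methods on a firmer footing. Second-order consistent splitting has been analyzed for the Navier-Stokes equations [3] and, for the time discretization, for Boussinesq systems [4,5]. Auxiliary-variable schemes are stable uniformly in time for two-dimensional Navier-Stokes flow [6], and have been analyzed on staggered meshes for smooth solutions [7]. For heating from below, McCurdy [8] proves a finite-time energy bound for every step, but no error estimate. None of these results gives accuracy uniform in $\epsilon$ or in the aspect ratio.

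Splitting can be avoided by solving the coupled Stokes problem, but this is more expensive. Krylov methods based on fast Helmholtz solves or multigrid [9,10] repeat work in the whole volume at each iteration. Capacitance and influence methods [11–13] move the unknowns to the walls. Their wall operator is then applied through volume solves, or is stored at a cost of $O(N^{4/3})$ per step in a cube.

In this paper we construct a single-mesh algorithm and prove three things about it.

1. It is stable for every $\Delta t$, and perturbations grow at a rate of at most $O(\epsilon)$ (Theorem 1).
2. It is second-order accurate with no relation between $\Delta t$ and $h$, using only two spatial derivatives of the solution. Near onset its temporal error is governed by $\epsilon\Delta t$ (Theorem 2).
3. The coupled problem with six rigid walls, buoyancy included, is solved with the transforms of four scalar Helmholtz problems and $O(N)$ further work (Theorem 4).

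The constants do not depend on the aspect ratio. To our knowledge, both the uniform error bound and the operation count are new.

Several ingredients are borrowed. Implicit treatment of the linear terms is familiar from periodic spectral codes [14], and cut-offs are a standard device for nonlinear terms. No-slip conditions were written as a low-rank correction of a Neumann problem in Ref. [15]. Bjørstad [16] applied conjugate gradients to a transformed capacitance matrix for the planar biharmonic equation. Chebyshev interpolation of a kernel comes from fast summation [17]. The role of the midplane symmetry is classical [18], and critical and damped modes are weighted differently in the justification of amplitude equations [19].

Section II describes the algorithm, Section III proves its properties, and Section IV discusses limitations. The paper is analytical and reports no computations.

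## II. Details of the Algorithm

### A. Equations and Boundary Conditions

The box is $\Omega=(0,\Gamma_x)\times(0,\Gamma_y)\times(0,1)$, with $\Gamma=\min(\Gamma_x,\Gamma_y)\ge1$. Let $\sigma$ be the Prandtl number and $b=\sqrt{\sigma R}$. In the units of Ref. [2], let $\theta$ be $b$ times the deviation of the temperature from the conducting profile. For $U=(u,\theta)$ and $u=(u_1,u_2,w)$, the Boussinesq equations are

$$\partial_tU+\nabla\cdot(u\otimes U)+f=bJU,\qquad \nabla\cdot u=0,\tag{1}$$

$$f=(-\sigma\Delta u+\nabla p,\,-\Delta\theta),\qquad JU=(0,0,\theta,w).$$

We impose $u=0$ on all walls and $\theta=0$ on the plates. The sidewalls are insulating ($\partial_n\theta=0$) or conducting ($\theta=0$). As an auxiliary case we use *free* sidewalls, which are impermeable, stress-free and insulating.

All integrals are divided by the volume, so $\|\cdot\|$ is a root-mean-square norm. Equation (1) is invariant under the midplane reflection

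$$(\mathcal SU)(x,y,z)=(u_1,u_2,-w,-\theta)(x,y,1-z).$$

We write $U_\pm=(U\pm\mathcal SU)/2$. No symmetry of the solution is assumed.

### B. The Time Integration Method

The method has two parameters, $\epsilon\in(0,1]$ and $K\ge1$. Let $R_h$ be the critical Rayleigh number of the discretized layer, defined below, and let $b_h=\sqrt{\sigma R_h}$. We divide the buoyancy into implicit and explicit parts,

$$b_I=(1-\epsilon)\min(b,b_h),\qquad b_E=b-b_I,\qquad\text{and require}\quad b_E\le K\epsilon.\tag{2}$$

Near onset, $\epsilon$ is the reduced Rayleigh number (see Section III C). Far from onset one takes $\epsilon=1$ and $K\ge b$. Throughout, $C$ and $c$ are positive constants that depend only on $\sigma$ and $K$.

Given the fields at $t_{n-1}$ and $t_n=n\Delta t$, a step has three parts.

1. Extrapolate: $U^*=2U^n-U^{n-1}$.
2. Cut off: form $\widehat U=\chi_{K\sqrt\epsilon}(U^*_-)+\chi_{K\epsilon}(U^*_+)$. Here $\chi_r$ clips each component, at each point, to $[-r,r]$.
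3. With $D_tU^{n+1}=(3U^{n+1}-4U^n+U^{n-1})/(2\Delta t)$, solve

$$D_tU^{n+1}+f^{n+1}-b_IJU^{n+1}=b_EJ\widehat U-\nabla\cdot(\widehat u\otimes\widehat U),\qquad\nabla\cdot u^{n+1}=0.$$

The cut-off levels reflect the weakly nonlinear ordering $U_-=O(\sqrt\epsilon)$, $U_+=O(\epsilon)$ [18]. Below these levels the cut-off does nothing.

### C. Discretization on a Uniform Mesh

The mesh has $N=n_xn_yn_z$ cubic cells of side $h=1/n_z\le1/4$. Every field is stored at the cell centers and is regarded as piecewise constant. A bar denotes cell averages.

In the $x$ direction, let $\mathsf c_k$ ($0\le k<n_x$) and $\mathsf s_k$ ($1\le k\le n_x$) be the normalized samples of $\cos(k\pi x/\Gamma_x)$ and $\sin(k\pi x/\Gamma_x)$. They are eigenvectors of minus the three-point second difference, with even and odd ghost values respectively. The eigenvalue is $\alpha_k^2$, where

$$\alpha_k=(2/h)\sin(k\pi/2n_x).$$

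The analogues of $\alpha_k$ in $y$ and $z$ are $\beta_l$ and $\sqrt{\nu_m}$.

In its own direction, each velocity component is restricted to the span of $\mathsf s_1,\dots,\mathsf s_{n-1}$. Its derivative in that direction is defined by $d\,\mathsf s_k=\alpha_k\mathsf c_k$, and likewise in $y$ and $z$. The divergence is $Du=\sum_jd_ju_j$ and the pressure gradient is $-D^T$. Their product is exactly the seven-point Neumann Laplacian, so there is no checkerboard mode. Let $Z$ be the space of mesh fields $U$ with $Du=0$.

Let $\tau$ map the samples of a sine on the interior faces to its samples at the centers. This map is an isometry, and $d\tau$ is the ordinary difference of adjacent face values. The Stokes part of our scheme is thus the marker-and-cell operator [20] in other coordinates.

For $V=(v,\vartheta)$ and the seven-point Laplacian $\Delta_h$, put

$$a_0(U,V)=\sigma(-\Delta_hu,v)+(-\Delta_h\theta,\vartheta),\qquad |V|_1^2=a_0(V,V).$$

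Ghost values are odd for Dirichlet conditions and even for Neumann conditions. Let $a_1$ be the same form with free sidewalls, and let $a_2$ have stress-free plates as well. Changing an even ghost value to an odd one adds $2/h^2$ to a diagonal entry. Hence

$$a_2\le a_1\le a_0,\qquad a_0(V,V)=a_1(V,V)+\|WV\|^2.$$

Here $WV$ lists the tangential velocities in the cells next to each sidewall, multiplied by $\sqrt{2\sigma}/h$. For conducting walls it also lists $\sqrt2\,\vartheta/h$. The Poincaré inequality in $z$ gives $\|V\|^2\le Ca_1(V,V)$.

We define $R_h$ as the largest number such that

$$a_1(V,V)\ge\sqrt{\sigma R_h}\,(JV,V)\quad\text{for all }V\in Z\text{ and all }n_x,n_y.\tag{3}$$

It depends only on $h$, and is found from a vertical eigenvalue problem for the form (6) below.

Advection is discretized by centered fluxes:

$$B(U,U';V)=\frac1N\sum_j\ \sum_{\text{interior faces}\,\perp\,j}\{u_jU'\}\cdot\delta_jV.$$

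Braces denote the mean over the two adjacent cells, and $\delta_j$ is their difference quotient. Put

$$a(U,V)=a_0(U,V)-b_I(JU,V),\qquad G(U;V)=B(\widehat U,\widehat U;V)+b_E(J\widehat U,V),$$

where $\widehat U$ is the cut-off of $U$. The complete scheme finds $U^{n+1}\in Z$ such that

$$(D_tU^{n+1},V)+a(U^{n+1},V)=G(U^*;V)\quad\text{for all }V\in Z.\tag{4}$$

### D. Solution of the Implicit Equations

We store $u_1$, $u_2$, $w$ and $\theta$ in the bases $\mathsf{scc}$, $\mathsf{csc}$, $\mathsf{ccs}$ and $\mathsf{ccs}$. In these bases $a_2$ is diagonal, and $\mathcal S$ multiplies the vertical mode $m$ by $(-1)^m$. The right side of (4) requires four inverse and four forward transforms.

Let $\gamma=3/(2\Delta t)$, and let $H_1$ be the operator on $Z$ of the form $\gamma(\cdot,\cdot)+a_1-b_I(J\cdot,\cdot)$. Then (4) reads $HU=g$, with $H=H_1+W^TW$. Its solution is

$$U=H_1^{-1}(g-W^Ty),\qquad \mathcal Cy=WH_1^{-1}g,\qquad \mathcal C=I+WH_1^{-1}W^T.\tag{5}$$

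The unknown $y=WU$ lives on the sidewalls. We find it by conjugate gradients, applying $\mathcal C$ as in Section III D. The computed $U$ lies in $Z$ whatever the tolerance.

The operator $H_1$ has one block for each horizontal mode $(k,l)$. For $s=\alpha_k^2+\beta_l^2>0$, the constraint is solved by

$$(u_1,u_2)=s^{-1}\big[-(\alpha_k,\beta_l)\,dw+(\beta_l,-\alpha_k)\,\zeta\big].$$

The vertical profile $\zeta$ is arbitrary, and is absent if $kl=0$. If $s=0$, only $\theta$ remains. Let $A_z$ be minus the vertical Dirichlet second difference, and let $E_s=\gamma+\sigma s+\sigma A_z$. In the variables $(\zeta,w,\theta)$ the block is the matrix $Q(s)$ of the quadratic form

$$\frac{(E_s\zeta,\zeta)+(E_s\,dw,dw)}{s}+(E_sw,w)+((\gamma+s+A_z)\theta,\theta)-2b_I(w,\theta).\tag{6}$$

## III. Accuracy and Efficiency of the Algorithm

We treat in turn stability, convergence, the critical Rayleigh number and the cost. Theorems 1 and 2 are stated for exact solution of (4). The effect of a finite tolerance is given at the end.

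### A. Stability for Every Time Step

The natural norm weights the two symmetry classes differently:

$$|||V|||^2=\epsilon|V_-|_1^2+|V_+|_1^2\ \ge\ c\epsilon\|V\|^2.$$

**Lemma 1.** *We have $R_h\le1826$. For $V\in Z$,*

$$a(V_+,V_-)=0,\qquad a(V_-,V_-)\ge\epsilon|V_-|_1^2,\qquad a(V_+,V_+)\ge\tfrac25|V_+|_1^2.$$

*Proof.* As $n_x$ varies, the numbers $\alpha_k^2$ are dense in $(0,4/h^2)$. By (3), the form (6) with $\gamma=0$, $s=\pi^2$, $\zeta=0$ and $b_h$ in place of $b_I$ is therefore nonnegative.

Take $w=\tau(1-\cos2\pi z)$, so that $dw=\sqrt{\nu_2}\sin2\pi z$. Take $\theta$ to be a multiple of $\sin\pi z$. Since $\nu_m\le m^2\pi^2$, the velocity part of (6) is

$$\sigma\Big(\frac{\nu_2^2}{2s}+\nu_2+\frac{3s}2\Big)\le\frac{27}2\sigma\pi^2.$$

For $\theta=\sin\pi z$ the temperature part is $(s+\nu_1)/2\le\pi^2$, and

$$(w,\theta)=h\Big[\frac32\cot\frac{\pi h}2-\frac12\cot\frac{3\pi h}2\Big]\ge\frac8{3\pi}.$$

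The last inequality holds because the remaining terms of the Laurent series in $h$ are nonnegative. The discriminant condition gives $R_h\le243\pi^6/128<1826$.

The orthogonality follows from the invariance of $a$ under $\mathcal S$. The bound for $V_-$ follows from (2), (3) and $a_1\le a_0$.

For $V_+$, consider a mode $(k,l,m)$ and put $\lambda=s+\nu_m$. If $m=0$ or $s=0$, then $w=0$ and there is no coupling. Otherwise the constraint gives $|u|^2\ge w^2\lambda/s$. For $m\ge2$ we have $\nu_m\ge32$, and $\lambda^3/s\ge27\nu_m^2/4$. The mode therefore contributes to $a_2$

$$\lambda(\sigma|u|^2+\theta^2)\ge2\sqrt{\sigma\lambda^3/s}\,|w\theta|\ge2\sqrt{6912\,\sigma}\,|w\theta|.\tag{7}$$

Only even $m$ occur in $V_+$. Hence $b_I(JV_+,V_+)\le\sqrt{1826/6912}\,|V_+|_1^2\le\frac35|V_+|_1^2$. ∎

**Lemma 2.** *For mesh fields $U,U'$ with difference $E$, and for $V\in Z$, we have $|G(U;V)|\le C\epsilon|||V|||$ and*

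$$|G(U;V_-)-G(U';V_-)|\le C(\sqrt\epsilon\|E_+\|+\epsilon\|E_-\|)\,|V_-|_1,$$

$$|G(U;V_+)-G(U';V_+)|\le C(\sqrt\epsilon\|E_-\|+\epsilon\|E_+\|)\,|V_+|_1.$$

*Proof.* Clipping is odd and 1-Lipschitz, so it preserves parity and does not increase differences. The form $B$ is invariant under $\mathcal S$, so it vanishes unless the product of its three parities is $+$. Thus

$$G(U;V_-)=B(\widehat U_+,\widehat U_-;V_-)+B(\widehat U_-,\widehat U_+;V_-)+b_E(J\widehat U_-,V_-),$$

$$G(U;V_+)=B(\widehat U_-,\widehat U_-;V_+)+B(\widehat U_+,\widehat U_+;V_+)+b_E(J\widehat U_+,V_+).$$

Now use $|B(U,U';V)|\le C\big\||U||U'|\big\|\,|V|_1$, together with $|\widehat U_-|\le C\sqrt\epsilon$, $|\widehat U_+|\le C\epsilon$ and $b_E\le K\epsilon$. ∎

**Theorem 1.** *Let $\Delta t>0$ be arbitrary and let $U^0,U^1\in Z$. Then (4) is uniquely solvable, and the following hold.*

*(a) With $\rho=(1+c\min(1,\epsilon\Delta t))^{-1}$,*

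$$\|U^n\|^2\le C\rho^{n-1}(\|U^0\|^2+\|U^1\|^2)+C\epsilon.$$

*(b) Suppose that $Y^n\in Z$ satisfies (4) up to residuals bounded by $\varrho|||V|||$. Then $E^n=U^n-Y^n$ satisfies*

$$\|E^n\|\le Ce^{C\epsilon t_n}\Big(\sum_{i=0,1}\big(\|E^i\|+\sqrt{\Delta t}\,\|E^i_+\|\big)+\frac{\varrho}{\sqrt\epsilon}\Big).$$

*Proof.* Solvability follows from Lemma 1. For any sequence $X^n$, put $e^n=\frac14(\|X^n\|^2+\|2X^n-X^{n-1}\|^2)$. Expanding the squares gives the standard identity

$$\Delta t\,(D_tX^{n+1},X^{n+1})=e^{n+1}-e^n+\tfrac14\|X^{n+1}-2X^n+X^{n-1}\|^2.$$

(a) Test (4) with $U^{n+1}$. Lemmas 1 and 2 and Young's inequality give

$$e^{n+1}-e^n+3\mu\|U^{n+1}\|^2\le C\epsilon\mu,\qquad\mu=c\epsilon\Delta t.$$

For $\Phi^n=e^n+2\mu\|U^n\|^2$, it follows that

$$\Phi^{n+1}+\mu(\|U^{n+1}\|^2+\|U^n\|^2)\le\Phi^n+C\epsilon\mu.$$

Also $\Phi^{n+1}\le C(1+\mu)(\|U^{n+1}\|^2+\|U^n\|^2)$, so

$$\Big(1+\frac{c\mu}{1+\mu}\Big)\Phi^{n+1}\le\Phi^n+C\epsilon\mu.$$

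Iterate, and use $\Phi^n\ge c(1+\mu)\|U^n\|^2$.

(b) Let $e^n_\pm$ be the energies of $E^n_\pm$, and let $x_n=\|E^n_+\|^2$. The extrapolated differences satisfy $\|E^*_\pm\|^2\le4e^n_\pm$ and $\|E^*_+\|^2\le6x_n+3x_{n-1}$. Test the difference of the two equations separately with $E^{n+1}_-$ and $E^{n+1}_+$. Lemmas 1 and 2 and Young's inequality give

$$\frac{e_-^{n+1}-e_-^n}{\Delta t}\le C_1(6x_n+3x_{n-1})+C(\epsilon e_-^n+\varrho^2),$$

$$\frac{e_+^{n+1}-e_+^n}{\Delta t}+c_1x_{n+1}\le C(\epsilon e_-^n+\epsilon e_+^n+\varrho^2).$$

The term with $C_1$ is not small, but the damping in the second inequality absorbs it. Choose $\omega\ge1$ with $\omega c_1\ge9C_1$, and set

$$\Phi^n=e^n_-+\omega e^n_++C_1\Delta t\,(9x_n+3x_{n-1}).$$

In $\Phi^{n+1}-\Phi^n$ the terms $x_n$ and $x_{n-1}$ cancel, and $x_{n+1}$ has a nonpositive coefficient. Hence $\Phi^{n+1}\le(1+C\epsilon\Delta t)\Phi^n+C\Delta t\,\varrho^2$. Iteration gives $\Phi^n\le Ce^{C\epsilon t_n}(\Phi^1+\varrho^2/\epsilon)$. ∎

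The cut-off alone would not give the rate in (b), because the advection term has a Lipschitz constant of order $\sqrt\epsilon$. The rate $\epsilon$ comes from the implicit buoyancy and the symmetry.

### B. Second-Order Convergence in Space and Time

Solutions in a box need not be smooth at the edges, so we rely only on $H^2$ regularity. The next two lemmas concern the stationary problem

$$(-\sigma\Delta u+\nabla p,\,-\Delta\theta)=f,\qquad\nabla\cdot u=0,\tag{8}$$

for a given $f\in L^2$. They hold for rigid sidewalls, and also for free sidewalls with $a_1$ in place of $a_0$.

**Lemma 3.** *The solution of (8) satisfies $\|U\|_{H^2}+\|\nabla p\|\le C\|f\|$, uniformly in the aspect ratios.*

*Proof.* For $\theta$, expand in sines and cosines. For $u$ we use three known facts about a unit cube $\mathcal Q$.

- The stated estimate holds for the no-slip Stokes problem in $\mathcal Q$ [21].
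- If $p_{\mathcal Q}$ is the mean of $p$, then $\|p-p_{\mathcal Q}\|\le C\|\nabla p\|_{H^{-1}}$ [22].
- Each $g\in H^1_0$ of mean zero is the divergence of some $v\in H^2_0$ with $\|v\|_{H^2}\le C\|g\|_{H^1}$ [22].

Cover $\Omega$ by unit cubes contained in it, with bounded overlap. Take a partition of unity $\varphi(x,y)$, bounded in $C^2$, such that each $\varphi$ vanishes near the faces of its cube that are interior to $\Omega$.

Apply the third fact to $g=\nabla\cdot(\varphi u)=\nabla\varphi\cdot u$. The pair $(\varphi u-v,\ \varphi(p-p_{\mathcal Q}))$ then solves a no-slip Stokes problem in $\mathcal Q$. By the second fact, its load is bounded by $C(\|f\|_{L^2(\mathcal Q)}+\|u\|_{H^1(\mathcal Q)})$.

Apply the first fact and sum the squares over the cubes. Finally use $\|u\|_{H^1}\le C\|f\|$, which is uniform by the Poincaré inequality in $z$. Free sidewalls are first removed by reflection. ∎

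Define $\Pi U$ by taking the cell averages of $\theta$, and $\tau$ applied to the face averages of each normal velocity. The divergence theorem shows that $\Pi U\in Z$. Let $\mathfrak a$ be the continuous counterpart of $a_0$.

**Lemma 4.** *Let $U$ solve (8), and let $\Psi$ solve (8) with any other load. Then*

$$\|\Pi U-\bar U\|\le Ch^2\|U\|_{H^2},\qquad|a_0(\Pi U,\Pi\Psi)-\mathfrak a(U,\Psi)|\le Ch^2\|U\|_{H^2}\|\Psi\|_{H^2}.\tag{9}$$

*If $Y\in Z$ satisfies $a_0(Y,V)=(f,V)$ for all $V\in Z$, then*

$$\|Y-\bar U\|\le C(h^2\|f\|+h\|f-\bar f\|).\tag{10}$$

*Proof.* Expand each component in the products of sines and cosines that satisfy its boundary conditions. Let $PU$ keep the modes whose indices are below $n_x,n_y,n_z$, sampled at the centers. Sampling is isometric on these modes.

Averaging over cells or faces multiplies a retained mode of wave vector $\mathbf k$ by $1+O(h^2|\mathbf k|^2)$. The discarded part $U'$ has $|\mathbf k|\ge\pi/h$, so $\|U'\|+h\|\nabla U'\|\le Ch^2\|U\|_{H^2}$. By the trace inequality on each cell, the same quantity bounds its face averages. Hence

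$$\|\Pi U-PU\|+\|\bar U-PU\|\le Ch^2\|U\|_{H^2}.$$

The symbol of $-\Delta_h$ lies between $|\mathbf k|^2-h^2|\mathbf k|^4/12$ and $|\mathbf k|^2$. This proves the second bound in (9) with $P$ in place of $\Pi$, and gives $\|\Delta_hPU\|\le\|\Delta U\|$. Replacing $P$ by $\Pi$ adds two cross terms, which are $O(h^2)$ by these bounds. It also adds one term that is $O(h)\cdot O(h)$ by the inverse inequality $|V|_1\le C\|V\|/h$. This proves (9).

We next show that

$$|a_0(\Pi U,V)-(f,V)|\le Ch\|f\|\,|V|_1\qquad(V\in Z).\tag{11}$$

Extend each component $g$ of $U$ by its odd or even reflections, which preserves $H^2$. The pairing of $-\Delta g$ with a mesh function is a sum over faces of its jumps times the face means of $\partial_ng$. The pairing with $-\Delta_h\bar g$ is the same sum with difference quotients of $\bar g$. The two face quantities agree when $g$ is linear. By the Bramble-Hilbert lemma they differ by $Ch\|g\|_{H^2}$ in root mean square. Since also $|\Pi U-\bar U|_1\le Ch\|U\|_{H^2}$, the diffusion terms satisfy (11).

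For the pressure, interpolate the face values $\tau^{-1}v_j$ linearly in direction $j$, keeping them constant across each cell in the other directions. The resulting field $\tilde v$ is divergence-free and has no flux through the walls, so $(\nabla p,\tilde v)=0$. Its cell average multiplies the $k$th mode of $v_1$ by $\cos(k\pi/2n_x)$, which differs from 1 by at most $h\alpha_k/2$. The other components are similar. Within a cell, $\tilde v_j$ differs from its average by at most $h|d_jv_j|/2$. Thus $\|v-\tilde v\|\le Ch|V|_1$, and (11) follows from Lemma 3.

We finish by duality, as for finite volume methods [23]. Put $E=Y-\Pi U$. By (11), $|E|_1\le Ch\|f\|$. Let $\Psi$ solve (8) with load $E$, so that $\|\Psi\|_{H^2}\le C\|E\|$. Using (11) for $\Psi$, then (9) and $\mathfrak a(U,\Psi)=(f,\Psi)$, we obtain

$$\|E\|^2=a_0(\Pi\Psi,E)+O(h^2\|f\|\|E\|)=(f,\Pi\Psi-\Psi)+O(h^2\|f\|\|E\|).$$

Finally,

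$$(f,\Pi\Psi-\Psi)=(f,\Pi\Psi-\bar\Psi)+(f-\bar f,\bar\Psi-\Psi)\le C(h^2\|f\|+h\|f-\bar f\|)\|E\|.\qquad∎$$

**Theorem 2.** *Let $U$ solve (1) on $[0,t_*]$, with components bounded pointwise by*

$$|U_-|\le K\sqrt\epsilon,\qquad|U_+|\le K\epsilon.\tag{12}$$

*Put*

$$M_0=\sup_t\big(\|f\|_{H^1}+\|\partial_tf\|_{H^1}\big),\qquad M_1=\sup_t\big(\epsilon^{-1}\|\partial_t^3U\|+\|\partial_t^2U\|+\epsilon^{-1/2}\|\partial_t^2U_+\|\big).$$

*For starting values $U^0,U^1\in Z$, let*

$$\eta=\sum_{i=0,1}\big(\|U^i-\bar U(t_i)\|+\sqrt{\Delta t}\,\|U^i_+-\bar U_+(t_i)\|\big).$$

*Then, for every $\Delta t$ and all $t_n\le t_*$,*

$$\|U^n-\bar U(t_n)\|\le Ce^{C\epsilon t_n}\Big(\eta+\frac{h^2}{\epsilon}M_0+\Delta t^2M_1\Big).\tag{13}$$

*The term $\eta$ may be omitted if $U^i=\Pi U(t_i)$ for $i=0,1$.*

By (1), $M_0$ and $M_1$ are finite whenever $U\in C^3([0,t_*];H^2)$.

*Proof.* Let $Y(t)$ be given by Lemma 4 for the load $f(t)$. Applying (10) to $f$ and $\partial_tf$ gives

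$$\|Y-\bar U\|+\|\partial_t(Y-\bar U)\|\le Ch^2M_0.$$

Test (1) at $t_{n+1}$ with $V\in Z$. The residual of $Y$ in (4) is then

$$(D_tY-\partial_t\bar U,V)+b_I(J(\bar U-Y),V)+\big[G(\bar U;V)-G(Y^*;V)\big]-\big[B(\bar U,\bar U;V)+(\nabla\cdot(u\otimes U),V)\big].$$

Here we used (12), which shows that the cut-off leaves $\bar U$ unchanged.

By Taylor's theorem, the first two terms are at most $C(h^2M_0+\epsilon\Delta t^2M_1)\|V\|$. By Lemma 2 and the extrapolation error, the first bracket is at most $C(h^2M_0+\sqrt\epsilon\,\Delta t^2M_1)|||V|||$.

The last bracket pairs $\delta_jV$ with the difference between $\{\bar u_j\bar U\}$ and the face mean of $u_jU$. This difference has two parts.

- The face mean differs from $\{\overline{u_jU}\}$ by at most $Ch^2\|\partial_j^2(u_jU)\|$ in root mean square.
- The difference $\overline{u_jU}-\bar u_j\bar U$ is the cell average of $(u_j-\bar u_j)(U-\bar U)$. Its norm is at most $Ch^2\|\nabla U\|_{L^4}^2$.

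Integration by parts gives $\|\partial_jg\|_{L^4}^2\le3\|g\|_\infty\|\partial_j^2g\|$ for each component $g$. The last bracket is therefore at most

$$Ch^2\|U\|_\infty\|U\|_{H^2}|V|_1\le Ch^2M_0|||V|||.$$

Thus Theorem 1(b) applies with $\varrho=C(\epsilon^{-1/2}h^2M_0+\sqrt\epsilon\,\Delta t^2M_1)$. Replacing $\bar U$ by $Y$ or $\Pi U$ in the starting values changes $\eta$ by at most $C(1+\sqrt{\Delta t})h^2M_0$. This is absorbed in (13), since $\sqrt{\Delta t}\le\epsilon^{-1/2}e^{\epsilon t_n}$ for $n\ge1$. ∎

The theorem has two consequences.

**Time steps of order $1/\epsilon$.** Suppose that the flow has the usual scaling near onset. By this we mean (12) together with

$$M_0=O(\sqrt\epsilon),\qquad\|\partial_t^jU\|=O(\epsilon^{j+1/2})\ \ (j=2,3),\qquad\|\partial_t^2U_+\|=O(\epsilon^3).$$

Then $M_1=O(\epsilon^{5/2})$. With accurate starting values and $t_n=O(1/\epsilon)$, (13) becomes

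$$\frac{\|U^n-\bar U(t_n)\|}{\sqrt\epsilon}=O\Big((\epsilon\Delta t)^2+\frac{h^2}\epsilon\Big).\tag{14}$$

At fixed temporal accuracy, one physical time $1/\epsilon$ takes a number of steps independent of $\epsilon$, $h$ and $\Gamma$. The bound in Ref. [2] requires a number of order $\epsilon^{-1/2}h^{-1}$.

**Arbitrary Rayleigh number.** With $\epsilon=1$ and $K$ large enough, every solution in $C^3([0,t_*];H^2)$ satisfies (12) strictly. The error is then $O(h^2+\Delta t^2)$. The maximum of a mesh function is at most $\sqrt N$ times its norm. So in a fixed box with $\Delta t=o(h^{3/4})$, the cut-off never acts once $h$ is small, and the scheme without cut-off obeys the same estimate. This covers the usual choice $\Delta t\propto h$.

### C. The Critical Rayleigh Number

Condition (2) refers to $R_h$. We now compare it with the exact value $R_c\approx1708$ for the infinite layer.

**Theorem 3.** $|R_h-R_c|\le Ch^2$.

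*Proof.* In a box with free sidewalls, let $\mu$ be the maximum of $(JU,U)/\mathfrak a(U,U)$ over divergence-free fields. Let $\mu'$ be its discrete counterpart. The wave numbers of all boxes with widths in $h\mathbb N$ are dense. The supremum of $\mu$ over these boxes is therefore $(\sigma R_c)^{-1/2}$, by the variational principle for $R_c$ [24]. The supremum of $\mu'$ is $1/b_h$, by (3).

Both suprema are bounded above and below, by the Poincaré inequality and Lemma 1. We may thus assume that $h$ is small, and consider only boxes in which the maximum under discussion exceeds half its supremum. We use the identity

$$(JU,U)-(J\bar U,\bar U)=(J(U-\bar U),U-\bar U)=O(h^2\|\nabla U\|^2).$$

A continuous maximizer with $\mathfrak a(U,U)=1$ solves (8) with the bounded load $JU/\mu$. By (9), the trial field $\Pi U$ gives $\mu'\ge\mu-Ch^2$.

Conversely, let $Y$ be a discrete maximizer with $a_1(Y,Y)=1$, and solve (8) with $f=JY/\mu'$. Since $f=\bar f$, (10) gives $\|Y-\bar U\|\le Ch^2$. Hence $\mathfrak a(U,U)=(f,\bar U)=1+O(h^2)$ and $(JU,U)=\mu'+O(h^2)$. Therefore $\mu\ge\mu'-Ch^2$. Taking suprema proves the claim. ∎

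Consequently, if $R\le(1+\epsilon)R_c$ and $h^2\le\epsilon$, then (2) holds for all $K$ above a value that depends only on $\sigma$.

### D. Cost of a Time Step

Write $\|U\|_H^2=(HU,U)$. Operations are counted in exact arithmetic.

**Theorem 4.** *Let $0<\delta\le1/2$ and $\ell=\log(1/(\epsilon h\delta))$. For every $\Delta t$, a step of (4) can be computed with relative error $\delta$ in $\|\cdot\|_H$. It takes eight three-dimensional sine/cosine transforms, $O(N)$ further operations, and a sidewall solve of*

$$O\Big(N\ell^3\sqrt h\ \frac{h+\Gamma^{-1}}{\sqrt\epsilon}\Big)$$

*operations. If $\epsilon\ge\max(h^2,\Gamma^{-2})$, the sidewall solve costs $O\big(N\sqrt h\,\log^3(1/(h\delta))\big)$.*

The last condition is mild. Theorem 3 locates the threshold only to within $O(h^2)$, and $1/\epsilon\le\Gamma^2$ allows steps as long as the horizontal diffusion time.

*Proof.* **The blocks.** By (2) and (3), $H_1\ge\gamma+\epsilon a_1$, so its blocks are positive definite. Remove from $Q(s)$ the ghost-value terms at the plates, which have rank at most four. Remove also the buoyancy coupling of the mode $m=1$, which has rank two.

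What remains has diagonal blocks of size at most three in the vertical basis, and is positive definite by (7). The Woodbury formula therefore applies $Q(s)^{-1}$ in $O(n_z)$ operations. Thus $H_1^{-1}$, $W$ and $W^T$ each cost $O(N)$ in transform space. Equation (5) applies them a fixed number of times outside the iteration.

**The condition number.** Along a mesh line leaving a sidewall,

$$v_1^2\le2h\sum_{i\le n_z}v_i^2+2h\sum_{i<n_z}\Big(\frac{v_{i+1}-v_i}h\Big)^2.$$

Hence $\|WV\|^2\le Ch^{-1}a_1(V,V)$. The spectrum of $\mathcal C$ therefore lies in $[1,\kappa]$, with $\kappa=1+C/(\epsilon h)$.

**Analytic dependence on the wave number.** For $k,l\ge1$, the map from $(\zeta,w,\theta)$ to $U$ is $T=T_0+s^{-1}(\alpha_kT_1+\beta_lT_2)$. The matrices $T_i$ are fixed and have norm $O(1/h)$. The corresponding block of $H_1^{-1}$ is

$$TQ(s)^{-1}T^T=\sum_{i+j\le2}\alpha_k^i\beta_l^jF_{ij}(s).$$

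Each $F_{ij}(s)$ is symmetric and depends on $(k,l)$ only through $s$.

Apart from the buoyancy term, (6) is a combination of nonnegative forms with coefficients $1/s$, $1$ and $s$. By Lemma 1, $b_I<43\sqrt\sigma$. For complex $s$ with $\operatorname{Re}s\ge44$, the real part of the sesquilinear form (6) is therefore at least

$$\sigma\|\zeta\|^2+\sigma\|w\|^2+\|\theta\|^2.$$

So each $F_{ij}$ is analytic in this half-plane, with norm at most $Ch^{-2}$. For real $s\ge44$ it can be applied in $O(n_z)$ operations, as above.

**Fast application of $\mathcal C$.** We treat directly the modes with $kl=0$ and those with $\alpha_k^2,\beta_l^2\le100$. Since $\alpha_k\ge2k/\Gamma_x$ and $\beta_l\ge2l/\Gamma_y$, this costs $O((n_x+n_y+\Gamma_x\Gamma_y)n_z)$.

For $\Lambda=100,200,400,\dots$, divide the other modes into the index rectangles

$$\{\Lambda<\alpha_k^2\le2\Lambda,\ \beta_l^2\le2\Lambda\},\qquad\{\alpha_k^2\le\Lambda,\ \Lambda<\beta_l^2\le2\Lambda\}.$$

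On both rectangles, $s\in[\Lambda,4\Lambda]$. Replace each $F=F_{ij}$ there by its Chebyshev interpolant $\sum_{r=0}^qL_r(s)F(\xi_r)$ of degree $q$.

The Bernstein ellipse of parameter 2 for this interval lies in $\operatorname{Re}s\ge5\Lambda/8>44$. A function analytic and bounded by $M$ in that ellipse has interpolation error at most $4M2^{-q}$ [25]. Since $\alpha_k$, $\beta_l$ and $\|W\|$ are $O(1/h)$, we obtain a symmetric matrix $\widetilde{\mathcal C}$ with $\|\widetilde{\mathcal C}-\mathcal C\|\le Ch^{-6}2^{-q}$. A degree $q=O(\ell)$ makes this at most $\delta/(8\kappa)$.

Data on a wall $x=\text{const}$ are vertical profiles $g_l$, and data on a wall $y=\text{const}$ are profiles $g_k$. In transform space, $W^T$ and $W$ multiply by the wall values of $\mathsf c_k$ or $\mathsf c_l$, and $W$ then sums over that index. These factors, and the powers of $\alpha_k$ and $\beta_l$, each depend on a single index. On each rectangle we therefore need only a fixed number of sums of the types

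$$\sum_kF(\alpha_k^2+\beta_l^2)\,g_k,\qquad\sum_k\phi_k\,F(\alpha_k^2+\beta_l^2)\,g_l\qquad(\text{for all }l),$$

with scalars $\phi_k$, and the same sums with $k$ and $l$ exchanged.

Choose $q+1$ nodes $x_{r'}$ in the range of $\alpha^2$, with Lagrange polynomials $P_{r'}$. Because $L_r$ has degree $q$,

$$L_r(\alpha^2+\beta^2)=\sum_{r'}P_{r'}(\alpha^2)\,L_r(x_{r'}+\beta^2)$$

holds exactly. We first form the moments $\sum_kP_{r'}(\alpha_k^2)g_k$ or $\sum_kP_{r'}(\alpha_k^2)\phi_k$, at a cost of $O(qn_z)$ for each $k$. Combining them and applying the matrices $F(\xi_r)$ costs $O(q^2n_z)$ for each $l$.

A rectangle has $O(\sqrt\Lambda\,\Gamma_x)$ values of $k$ and $O(\sqrt\Lambda\,\Gamma_y)$ values of $l$, and it is empty unless $\Lambda<4/h^2$. Summing the geometric series, one product with $\widetilde{\mathcal C}$ costs

$$O\big(\Gamma_x\Gamma_yn_z+q^2(n_x+n_y)n_z\big)=O\big(N(h^2+\ell^2h/\Gamma)\big).\tag{15}$$

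**The iteration.** Solving with $\widetilde{\mathcal C}$ in place of $\mathcal C$ changes $y$ by at most $\delta\|y\|/(7\kappa)$. The standard bound for conjugate gradients then yields $\tilde y$ with $\|\tilde y-y\|\le\delta\|y\|/\kappa$ after $O(\sqrt\kappa\,\ell)$ iterations.

For any wall vector $y'$,

$$\|H_1^{-1}W^Ty'\|_H^2=((\mathcal C-I)\mathcal Cy',y')\le\kappa^2\|y'\|^2.$$

Also $\|y\|=\|WU\|\le\|U\|_H$. The relative error in $U$ is therefore at most $\delta$. Multiplying (15) by the number of iterations completes the proof. ∎

A tolerance $\delta=c\,\epsilon h^3/(1+\gamma)$ is sufficient. Indeed,

$$\|V\|_H^2\le C(1+\gamma)\min\big(\epsilon^{-1}|||V|||^2,\ h^{-2}\|V\|^2\big),$$

so the computed field leaves a residual of at most $Cc\,h^2\sqrt\epsilon\,\|U^{n+1}\|\,|||V|||$ in (4). For small $c$ this is absorbed in the proof of Theorem 1(a). By Theorem 1(b), it adds only $Ch^2\sup_n\|U^n\|$ inside the parentheses in (13).

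## IV. Conclusions

We have given a single-mesh algorithm for convection in a box with rigid walls that is discretely incompressible, stable for every time step, and second-order accurate under $H^2$ regularity. Its transform work is that of four scalar elliptic solves, compared with five in Ref. [2]. Near onset it admits steps proportional to $1/\epsilon$, with constants independent of the aspect ratio. The $O(N\log N)$ cost per step is retained, which gives an affirmative answer to the question raised in Ref. [2].

These statements have limits. Accuracy is proved for solutions that lie within the cut-off levels, and (14) assumes the standard near-onset scaling of the exact flow. We have not proved that scaling for all flows in large boxes. The operation count is asymptotic, and says nothing about rounding errors or timings on coarse meshes. We have not treated external forces, unequal mesh spacings, periodic sidewalls or the error in the pressure.

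Two extensions seem worthwhile. One is to remove the cut-off from the estimate that is uniform in $\Gamma$, which would require local error bounds in the maximum norm. The other is rotating convection. The Coriolis force preserves the midplane symmetry, but it destroys the self-adjointness used in Lemma 1 and in the sidewall iteration.
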